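# A shortest-tensor proof of Ng's faithfulness theorem for infinite tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** C.-K. Ng proved that faithful representations of infinitely many unital \*-algebras $A_i$ induce a faithful representation of the algebra $\bigotimes^{\rm ut}_{i}A_i$. His proof uses a direct sum decomposition of the tensor product, the Baire category theorem, and faithfulness in the inductive limit case. We replace all three by one short lemma of linear algebra: over any field, arbitrary tensor products of separating families of linear maps are separating. The lemma is proved by taking a counterexample with the fewest summands.

## 1. The theorem and what is new

### Notation

Let $I$ be an infinite set. For families $x=(x_i)$ and $y=(y_i)$ indexed by $I$, write $x\sim y$ if $x_i=y_i$ for all but finitely many $i$.

The tensor product $\bigotimes_i V_i$ of vector spaces is the free vector space on $\prod_iV_i$ modulo linearity in each coordinate. Linear maps on it correspond to multilinear maps on $\prod_i V_i$. We use three formal consequences of this definition.

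- Every element is a finite sum of elementary tensors $\otimes_i v_i$.
- Linear maps $f_i:V_i\to W_i$ induce a linear map $\bigotimes_i f_i$, compatibly with composition.
- For each $j\in I$ we have $\bigotimes_iV_i=V_j\otimes\bigotimes_{i\ne j}V_i$. Indeed, a multilinear map is the same thing as a linear map from $V_j$ to the multilinear maps in the other variables.

Now let $A_i$ be unital complex \*-algebras, $H_i$ nonzero Hilbert spaces, and $\Psi_i:A_i\to B(H_i)$ unital \*-representations. Coordinatewise operations make $\bigotimes_iA_i$ a unital \*-algebra. It has the \*-subalgebras

$$
\begin{aligned}
A^{\rm ut}&=\operatorname{span}\{\otimes_i a_i:\ a_i\text{ is unitary for all but finitely many }i\},\\
A^{e}&=\operatorname{span}\{\otimes_i a_i:\ a\sim1\}.
\end{aligned}
$$

Call $x\in\prod_iH_i$ a *unit family* if $\|x_i\|=1$ for all $i$. For a $\sim$-class $\mu$ of unit families, put

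$$
D_\mu=\operatorname{span}\{\otimes_ix_i:x\in\mu\},\qquad D=\sum_\mu D_\mu\subseteq\bigotimes_iH_i .
$$

Rescaling finitely many coordinates shows that $\otimes_iy_i\in D_\mu$ whenever $y\sim x\in\mu$, even if $y$ is not a unit family.

Define a sesquilinear form on $\bigotimes_iH_i$, linear in the first variable, by

$$
\langle\otimes_ix_i,\otimes_iy_i\rangle=
\begin{cases}
\prod_i\langle x_i,y_i\rangle&\text{if }\langle x_i,y_i\rangle=1\text{ for all but finitely many }i,\\
0&\text{otherwise.}
\end{cases}\tag{1}
$$

Changing one coordinate does not change which case applies. The right side is therefore multilinear in $x$ and conjugate multilinear in $y$, so the form is well defined.

**Theorem 1** (Ng [6, Theorem 5.3]). *The form (1) is an inner product on $D$. Let $\mathcal H$ and $\mathcal H_\mu$ be the completions of $D$ and $D_\mu$.*

*(a) There is a unital \*-representation $\pi:A^{\rm ut}\to B(\mathcal H)$ given on $D$ by*

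$$
\pi(\otimes_ia_i)(\otimes_ix_i)=\otimes_i\Psi_i(a_i)x_i.\tag{2}
$$

*(b) We have $(\mathcal H,\pi|_{A^e})=\bigoplus_\mu(\mathcal H_\mu,\pi_\mu)$, where $\pi_\mu$ is the representation of $A^e$ on $\mathcal H_\mu$ given by (2).*

*(c) If every $\Psi_i$ is injective, then $\pi$ is injective.*

In the notation of [6], $D=\bigotimes^{\rm unit}_iH_i$, $\mathcal H=\bar\bigotimes^{\phi_1}_iH_i$ and $\pi=\bigotimes_i^{\phi_1}\Psi_i$. The first sentence of the theorem is part of [6, Lemma 4.2]. We prove it too, so that no result of [6] is assumed.

Ng's paper contains several theorems. We take this one, the culminating result announced in its abstract, as its main theorem. Section 5 also proves his decomposition theorem and his Hilbert module theorem. We do not revisit his results on crossed products and centres.

### Previous proofs

The substance of Theorem 1 is (c). The corresponding statement for von Neumann's infinite direct product [5] is false [6, Example 5.6].

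For finitely many factors, faithfulness is classical. Bergman [2] gives a short proof, which he credits to Goodearl and Passman; see also [3]. Induction on the number of factors then handles $A^e$. It does not handle $A^{\rm ut}$, whose elements can be nontrivial in every coordinate.

The only proof of (c) that I know is Ng's. It has three stages.

1. Infinite tensor products are shown to be direct sums over $\sim$-classes [6, Theorem 2.5]. This decomposition also appears in earlier work of Grundling and Neeb [4, Proposition 3.7].
2. An element of $\ker\pi$ is split into components with inequivalent unitary tails, and one tail is normalised to $1$. The Baire category theorem gives a unit family whose class is moved by all the other tails simultaneously.
3. This isolates one component. It vanishes because $A^e$ acts faithfully on each $\mathcal H_\mu$. That fact, [6, Proposition 5.1], rests on the finite case and is stated there without proof as well known.

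In stage 2 one can instead use that a complex vector space is not a finite union of proper subspaces, as Ng does in [6, Proposition 2.8]. All three stages remain.

### What is new

Our proof of (c) uses none of these stages. We prove Lemma 2 below by minimising the number of summands, and (c) is its special case for evaluation maps. The proof of the lemma involves no equivalence classes, unitaries or topology, and it does not assume the finite case.

The lemma also proves more. It holds over every field, and the test vectors in (c) may be taken from prescribed orthonormal bases (Section 4).

Taking a shortest relation is an old device, familiar from Artin's proof of the independence of characters. Acting on one tensor factor while the complementary factors are linearly independent is the standard step of the finite case [2]. The new observation is that a shortest counterexample is forced to be rigid in every coordinate at once, so the number of coordinates is irrelevant.

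Parts (a) and (b) are routine. Our check that (1) is an inner product is a shortened form of Ng's.

## 2. The separation lemma

Call a set of linear maps with common domain *separating* if their kernels intersect in $\{0\}$. Their target spaces may differ.

**Lemma 2.** *Let $V_i$ $(i\in I)$ be vector spaces over any field, and let $\mathcal F_i$ be a separating set of linear maps on $V_i$. Then the maps $\bigotimes_if_i$, with $f_i\in\mathcal F_i$ for all $i$, form a separating set on $\bigotimes_iV_i$.*

*Proof.* Suppose that their common kernel $N$ is nonzero. Among all expressions of all nonzero elements of $N$, choose

$$
t=\sum_{k=1}^n\otimes_i\,v_i^k
$$

with $n$ least. No $v^1_i$ is zero. So for each $i$ we can choose $f_i\in\mathcal F_i$ with $f_iv_i^1\neq0$, and then a linear map $g_i$ from the target of $f_i$ to $V_i$ with $g_if_iv_i^1=v_i^1$. We claim that

$$
g_jf_jv_j^k=v_j^k\qquad\text{for all }j\in I\text{ and all }k.\tag{3}
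$$

This gives the contradiction $t=(\bigotimes_ig_i)(\bigotimes_if_i)\,t=0$.

To prove (3), fix $j$ and write $t=\sum_kv_j^k\otimes w_k$, where $w_k=\otimes_{i\ne j}v_i^k$. The $w_k$ are linearly independent, since a relation $w_m=\sum_{k\ne m}c_kw_k$ would give the shorter expression $t=\sum_{k\neq m}(v_j^k+c_kv_j^m)\otimes w_k$.

Next, $(g_jf_j\otimes1)t\in N$. Indeed, for any $h_i\in\mathcal F_i$, putting $h'=\bigotimes_{i\ne j}h_i$, we have

$$
(h_j\otimes h')(g_jf_j\otimes1)\,t=(h_jg_j\otimes1)(f_j\otimes h')\,t=0,
$$

because $t\in N$. Hence

$$
t-(g_jf_j\otimes 1)t=\sum_{k=2}^n\big(v_j^k-g_jf_jv_j^k\big)\otimes w_k
$$

lies in $N$. It is a sum of $n-1$ elementary tensors, so it is zero by minimality. The independence of the $w_k$ now gives (3). ∎

## 3. Proof of Theorem 1

**The inner product.** For unit vectors, $\langle x_i,y_i\rangle=1$ holds only if $x_i=y_i$. Thus distinct subspaces $D_\mu$ are orthogonal for (1).

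Fix $x\in\mu$. Every $\xi\in D_\mu$ has the form $\eta\otimes(\otimes_{i\notin F}x_i)$, with $F$ finite and $\eta\in\bigotimes_{i\in F}H_i$. By (1), $\langle\xi,\xi\rangle=\|\eta\|^2$ in the usual inner product of a finite tensor product. So the form is positive definite on each $D_\mu$, and hence on $D$. It follows that $\mathcal H=\bigoplus_\mu\mathcal H_\mu$.

**(a)** By the universal property, (2) defines a linear map $\pi_0:\bigotimes_iA_i\to\operatorname{End}(\bigotimes_iH_i)$. On elementary tensors one sees that it is unital and multiplicative, and that $\langle\pi_0(a)\xi,\eta\rangle=\langle\xi,\pi_0(a^*)\eta\rangle$. It remains to show that the operators in $\pi_0(A^{\rm ut})$ preserve $D$ and are bounded on it.

If every $U_i\in B(H_i)$ is unitary, then $\bigotimes_iU_i$ maps $D$ isometrically onto itself, by (1). Suppose that $a_i$ is unitary outside a finite set $F$. Like every bounded operator, each $\Psi_i(a_i)$ with $i\in F$ is a linear combination of four unitaries. Expanding in these coordinates writes $\pi_0(\otimes_ia_i)$ as a finite linear combination of operators $\bigotimes_iU_i$. It therefore preserves $D$ and extends boundedly to $\mathcal H$.

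**(b)** If $a\sim1$ and $x\in\mu$, then $(\Psi_i(a_i)x_i)_i\sim x$. So $A^e$ preserves each $D_\mu$, and hence each summand $\mathcal H_\mu$.

**(c)** Since $\Psi_i$ is injective, the evaluation maps

$$
\operatorname{ev}_v:A_i\to H_i,\qquad a\mapsto\Psi_i(a)v\qquad(v\in H_i,\ \|v\|=1)
$$

form a separating set. Let $t\in A^{\rm ut}$ be nonzero. By Lemma 2 there is a unit family $x$ such that

$$
\pi(t)(\otimes_ix_i)=\Big(\bigotimes_i\operatorname{ev}_{x_i}\Big)(t)
$$

is a nonzero element of $D\subseteq\mathcal H$. Hence $\pi(t)\ne0$. ∎

This completes the proof of the main theorem. It does not depend on the remaining sections.

## 4. Further consequences of the lemma

**Corollary 3.** *Let $X_i,Y_i$ be vector spaces over any field, and let $S_i$ span $X_i$. Every nonzero element of $\bigotimes_i\operatorname{Hom}(X_i,Y_i)$ is nonzero on some tensor $\otimes_is_i$ with $s_i\in S_i$. In particular, the canonical map*

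$$
\bigotimes_i\operatorname{Hom}(X_i,Y_i)\longrightarrow\operatorname{Hom}\Big(\bigotimes_iX_i,\bigotimes_iY_i\Big)
$$

*is injective.*

*Proof.* Apply Lemma 2 to the evaluations at elements of $S_i$. ∎

Over $\mathbb C$, the last assertion is [6, Proposition 2.8]. The proof there uses the fact about finite unions of subspaces, which fails over finite fields. In the same way as in Corollary 3, the vectors $x_i$ in the proof of (c) may be taken from prescribed orthonormal bases.

**Corollary 4** (compare [6, Corollary 5.9]). *Let the $A_i$ be unital C\*-algebras and let $0\ne t\in A^{\rm ut}$. There are states $\rho_i$, with GNS triples $(H_{\rho_i},\pi_{\rho_i},\xi_{\rho_i})$, such that $t$ does not annihilate $\otimes_i\xi_{\rho_i}$ in the tensor product of the $\pi_{\rho_i}$.*

*Proof.* Apply Lemma 2 to the maps $a\mapsto\pi_\rho(a)\xi_\rho$, where $\rho$ runs over the states of $A_i$. They are separating because $\|\pi_\rho(a)\xi_\rho\|^2=\rho(a^*a)$. ∎

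## 5. The decomposition and Hilbert module theorems

### The decomposition

**Proposition 5** ([4, Proposition 3.7], [6, Theorem 2.5]). *Let $X_i$ be vector spaces. For each $\sim$-class $\omega$ in $\prod_iX_i$, let $X_\omega=\operatorname{span}\{\otimes_ix_i:x\in\omega\}$. Then $\bigotimes_iX_i=\bigoplus_\omega X_\omega$.*

*Proof.* Send $x$ to $\otimes_ix_i$ if $x\in\omega$, and to $0$ otherwise. This map is multilinear, since changing one coordinate does not change the class. The induced linear map is the identity on $X_\omega$ and zero on every other $X_{\omega'}$. So the sum is direct, and it contains all elementary tensors. ∎

Classes with infinitely many zero coordinates contribute the zero space, and omitting them gives Ng's indexing. The idea of cutting off a multilinear map outside one class is already in [4].

### The Hilbert module

Here the $H_i$ may be any nonzero inner-product spaces. The inner product argument in Section 3 did not use completeness.

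Let $\Omega=\mathbb T^I/\{\alpha:\alpha\sim1\}$, a discrete abelian group, and write $\lambda_g$ for the standard basis of $\mathbb C[\Omega]$. For a subgroup $G$, let $\mathcal E_G:C^*(\Omega)\to C^*(G)$ be the canonical conditional expectation. It fixes $\lambda_g$ for $g\in G$ and kills the other $\lambda_g$.

For a Hilbert $C^*(\Omega)$-module $M$, recall that $M\bar\otimes_{\mathcal E_G}C^*(G)$ is the Hausdorff completion of $M\otimes C^*(G)$ for the form

$$
\langle\xi\otimes b,\eta\otimes c\rangle=b\,\mathcal E_G(\langle\xi,\eta\rangle)\,c^*.
$$

**Theorem 6** ([6, Theorem 4.8]). *For each subgroup $G\subseteq\Omega$, the space $D$ is an inner-product $\mathbb C[G]$-module whose completion $M_G$ satisfies*

$$
M_G\cong M_\Omega\,\bar\otimes_{\mathcal E_G}\,C^*(G).
$$

*For $G=\{1\}$ this reads $\mathcal H\cong M_\Omega\bar\otimes_\chi\mathbb C$, where $\chi$ is the canonical trace.*

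Ng obtains the inner product by truncating a $\mathbb C^{\otimes I}$-valued form, and then checks positivity in coordinates. We observe instead that $D$ is a free module.

*Proof.* As in [6], use the divisibility of $\mathbb T$ to extend the character $\alpha\mapsto\prod_i\alpha_i$ of $\{\alpha:\alpha\sim1\}$ to a character $\varphi$ of $\mathbb T^I$. The homomorphism

$$
\alpha\longmapsto\varphi(\alpha)^{-1}\bigotimes_i(\alpha_i\,\mathrm{id}_{H_i})
$$

is trivial when $\alpha\sim1$. It therefore defines an action $g\mapsto U_g$ of $\Omega$ on $D$ by isometries. This action permutes the orthogonal summands $D_\mu$ freely, because $\alpha x\sim x$ forces $\alpha\sim1$.

Choose one summand from each $G$-orbit, and let $K$ be their sum. Then $D$ is the orthogonal direct sum of the spaces $U_gK$, $g\in G$. So $\lambda_g\otimes\kappa\mapsto U_g\kappa$ identifies $\mathbb C[G]\otimes K$ with $D$.

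Give this free module its standard inner product

$$
\langle a\otimes\kappa,b\otimes\kappa'\rangle_G=\langle\kappa,\kappa'\rangle\,ab^*.
$$

It is positive definite: if $\xi=\sum_ra_r\otimes\kappa_r$ with the $\kappa_r$ orthonormal, then $\langle\xi,\xi\rangle_G=\sum_ra_ra_r^*$. Testing on $\xi=U_s\kappa$ and $\eta=U_{s'}\kappa'$ gives the finite sum

$$
\langle\xi,\eta\rangle_G=\sum_{g\in G}\langle\xi,U_g\eta\rangle\,\lambda_g.\tag{4}
$$

Thus the inner product does not depend on $K$, and $\langle\xi,\eta\rangle_G=\mathcal E_G(\langle\xi,\eta\rangle_\Omega)$.

Consequently the map $\xi\mapsto\xi\otimes1$, from $(D,\langle\cdot,\cdot\rangle_G)$ to $M_\Omega\bar\otimes_{\mathcal E_G}C^*(G)$, preserves inner products. For $g\in G$, the vector $U_g\xi\otimes1-\xi\otimes\lambda_g$ is null, because $\mathcal E_G$ is $C^*(G)$-linear. So the map is $\mathbb C[G]$-linear, and its range is the dense image of $D\otimes\mathbb C[G]$. It extends to the required isomorphism. ∎

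Formula (4) is the usual Rieffel-type inner product attached to a group representation; see, for example, [1]. The module is the same as Ng's. The action is his, and any Hermitian $\mathbb C[G]$-form with trace (1) must have coefficient $\langle\xi,U_g\eta\rangle$ at $\lambda_g$.

## References

Statement numbers for [4] and [6] refer to the arXiv versions.

1. E. Bédos, U. Enstad and J. T. van Velthoven, *Smooth lattice orbits of nilpotent groups and strict comparison of projections*, arXiv:2107.13850.
2. G. M. Bergman, *Tensor products of faithful modules*, arXiv:1610.05178.
3. K. R. Goodearl, *Distributing tensor product over direct product*, Pacific J. Math. 43 (1972), no. 1.
4. H. Grundling and K.-H. Neeb, *Infinite tensor products of $C_0(\mathbb R)$: towards a group algebra for $\mathbb R^{(\mathbb N)}$*, J. Operator Theory 70 (2013), 311–353; arXiv:1001.1012.
5. J. von Neumann, *On infinite direct products*, Compositio Math. 6 (1939), 1–77.
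6. C.-K. Ng, *On genuine infinite algebraic tensor products*, Rev. Mat. Iberoam. 29 (2013), 329–356; arXiv:1112.3128.
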